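\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\med}{Med}
\newcommand{\hs}{\widehat{s}}
\newcommand{\Ks}{K_{\star}}
\newcommand{\st}{s_{\star}}
\newcommand{\good}{\Omega_{\mathrm{good}}}

\title{A counting proof of the oracle inequality\\ for robust $M$-estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lerasle and Oliveira compute one estimator on each block of a sample and choose among them by comparing medians of empirical risk differences. We give a short proof of their oracle inequality for this choice.

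The probabilistic part consists of Chebyshev's inequality and one count of subsets. It needs no deviation bound for medians, no coupling and no exponential inequality, and it involves only the comparisons with the best estimator. The theorem is obtained in full, with the absolute constant $2\sqrt{6e}$ lowered to $7$.
\end{abstract}

\noindent
{\small {\bf Keywords and phrases:} Robust estimation, median of means, $M$-estimation, oracle inequality, margin condition.}

\section{Introduction}

Our aim is to simplify the proof of the general risk bound for robust $M$-estimation due to Lerasle and Oliveira \cite[Theorem 9]{LO}. A sample of size $n$ is cut into $V\approx 2\ln(1/\delta)$ blocks, and the $K$-th block produces an estimator $\hs_K$. Any two estimators are compared on the remaining blocks, and a minmax rule selects an index $\Ks$. If a margin condition holds, the excess risks $\ell_K$ of these estimators satisfy
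\begin{equation}\label{eq.goal}
\P\Big\{(1-\nu)\,\ell_{\Ks}\leq (1+3\nu)\min_{K}\ell_K+R\Big\}> 1-\delta ,
\end{equation}
for explicit $\nu$ and $R$. The loss may be unbounded, since only its variance is constrained.

The procedure rests on the median-of-means principle \cite{NY,JVV,AMS}. The usual analysis begins with a deviation inequality for the median of block means. In \cite{LO} this comes from a coupling with a binomial variable and a Chernoff bound, and in \cite[Proposition 5]{HS} from Hoeffding's inequality. The closest later result we know is that of Kwon, Lecu\'e and Lerasle \cite[Theorem 3.2]{KLL}. It has the form \eqref{eq.goal} and concerns least-squares regression. It allows outliers and a general family of $M$ candidates, and its failure probability is $M^2e^{-V/48}$.

The obstacle to a direct argument is that the best index $K_o$, the oracle, depends on every block. A deviation inequality for a fixed function therefore does not apply to the comparisons with $K_o$. Both \cite{LO} and \cite{KLL} pay for all pairs of candidates instead.

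We proceed in the opposite order, and first fix the set $A$ of blocks that spoil a comparison with the oracle. These blocks do not include the one that produced the oracle. Hence $K_o$ is also the best index \emph{outside} $A$, and this index is known once we condition on the data outside $A$. Chebyshev's inequality then applies to each block of $A$ independently, and it remains to count the sets $A$. One one-sided estimate per candidate is enough, and \eqref{eq.goal} follows from it by a single chain of inequalities.

Several ingredients are borrowed. The estimator, the margin condition, the use of Young's inequality and the minmax comparison come from \cite{LO}. Testing only against a reference function is standard when that function is deterministic, as in \cite{LL}. Bounding a binomial tail by counting subsets is folklore; see \cite[Appendix B.2]{Bui} for a recent use with medians. Fixing a subset so that a data-dependent choice becomes independent of the other data is the device behind sample compression bounds \cite{LW}. What we add is the use of that device to locate the random oracle. No result from these works is needed below.

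Section~\ref{sec.count} sets the notation and states the counting bound. Section~\ref{sec.Mest} states the oracle inequality and compares it with the original. Both proofs are in the appendix.

\section{Robust comparison with the oracle}\label{sec.count}

Let $X_1,\ldots,X_n$ be independent random variables with law $P$ on a measurable space. Throughout, as in \cite[Section 5.1]{LO}, $V$ is an integer with $8\leq V\leq n/2$, and $B_1,\ldots,B_V$ is a partition of $\{1,\ldots,n\}$ whose block sizes differ from $n/V$ by at most $1$. We only use the consequence
\begin{equation}\label{eq.size}
|B_J|\geq \frac{n}{2V},\qquad J=1,\ldots,V .
\end{equation}
For a function $t$, write
\[
P_Jt=\frac1{|B_J|}\sum_{i\in B_J}t(X_i),\qquad Pt=\int t\,dP,\qquad \var_P t=P(t-Pt)^2 .
\]
If $t$ is random, the last two quantities are computed with the sample held fixed.

For each $K$, let $f_K$ be a $P$-integrable function built measurably from $X_{B_K}=(X_i)_{i\in B_K}$ alone. Given $L>0$, put
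\[
\ell_K=Pf_K,\qquad w_K=L\sqrt{\frac{V\var_P f_K}{n}}\in[0,\infty],
\]
and let $K_o$ be the smallest index minimizing $\ell_K$. For distinct $J,K,K'$, we say that $J$ \emph{misleads on} $(K,K')$ if
\[
P_J(f_K-f_{K'})<\ell_K-\ell_{K'}-w_K-w_{K'} .
\]
Let $\good$ be the event that, for every $K\neq K_o$, fewer than half of the $V-2$ indices $J\notin\{K,K_o\}$ mislead on $(K,K_o)$.

\begin{proposition}\label{prop.count}
Let $h=\lceil V/2\rceil-1$. For every $L>0$,
\[
\P(\good^c)\leq (h+1)\Big(\frac{8}{L^2}\Big)^{h}.
\]
If $L\geq 7$, the right-hand side is smaller than $e^{-V/2}$.
\end{proposition}

\noindent
The proof is given in Section~\ref{sec.proofcount}.

\begin{remark}
The proposition assumes nothing about the variances, because each candidate is measured on its own scale $w_K$. The margin condition will therefore enter only after all conditioning is done.
\end{remark}

\section{Application to $M$-estimation}\label{sec.Mest}

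Let $\gamma$ be a contrast, so that $\gamma(t)$ is a $P$-integrable loss function for each parameter $t$, and write $\ell(t,t')=P(\gamma(t)-\gamma(t'))$. Let $\st$ minimize $P\gamma(t)$ over all parameters, and let $s_o$ minimize it over a model $S$. For each $K$, let $\hs_K$ be an $S$-valued estimator computed from $X_{B_K}$.

A median $\med$ of a finite list is any number $b$ such that at least half of the entries are $\leq b$ and at least half are $\geq b$. The selection rule of \cite{LO} is
\begin{equation}\label{eq.rule}
T(K,K')=\med\big\{P_J\big(\gamma(\hs_K)-\gamma(\hs_{K'})\big):J\notin\{K,K'\}\big\},\qquad
\Ks\in\arg\min_K\max_{K'}T(K,K').
\end{equation}
Medians and ties may be resolved in any way.

The margin condition involves an integer $N\geq0$, numbers $\sigma_0,\ldots,\sigma_N\geq0$, exponents $\alpha_1,\ldots,\alpha_N\in[0,1)$, and an event $\Omega_\epsilon$ of probability at least $1-\epsilon$. With the convention $0^0=1$, it requires that on $\Omega_\epsilon$, for every $K$,
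\begin{equation}\label{eq.marg}\tag{$\mathbf{CMarg}$}
\var_P\big(\gamma(\hs_K)-\gamma(s_o)\big)\leq \sigma_0^2\,\ell(\hs_K,s_o)^2+\sum_{i=1}^N\sigma_i^2\,\ell(\hs_K,s_o)^{2\alpha_i}.
\end{equation}

\begin{theorem}\label{thm.main}
Let $\delta>0$ and $V=\lceil\ln(\delta^{-2})\rceil\vee8\leq n/2$, and assume \eqref{eq.marg}. Let $L\geq7$ and $C_i=4(1-\alpha_i)(L\alpha_i^{\alpha_i})^{1/(1-\alpha_i)}$. For $\Delta>1$, define
\[
\nu_n(\Delta)=L\sigma_0\sqrt{\frac Vn}+\frac N\Delta,\qquad
R_n(\Delta)=\sum_{i=1}^NC_i\Big(\Delta^{\alpha_i}\sigma_i\sqrt{\frac Vn}\Big)^{\frac1{1-\alpha_i}}.
\]
On an event of probability larger than $1-\delta-\epsilon$, every $\Delta>1$ satisfies
\begin{equation}\label{eq.main}
\big(1-\nu_n(\Delta)\big)\,\ell(\hs_{\Ks},s_o)\leq\big(1+3\nu_n(\Delta)\big)\min_K\ell(\hs_K,s_o)+R_n(\Delta).
\end{equation}
On the same event, whenever $\nu_n(\Delta)\leq1/2$,
\begin{equation}\label{eq.main2}
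\ell(\hs_{\Ks},\st)\leq\ell(s_o,\st)+\big(1+8\nu_n(\Delta)\big)\min_K\ell(\hs_K,s_o)+2R_n(\Delta).
\end{equation}
\end{theorem}

\noindent
The proof is given in Section~\ref{sec.proofmain}.

\begin{remark}
Theorem 9 of \cite{LO} is the case $L=L_1$, where $L_1$ is the constant of their Proposition 1. They state the bound $L_1\leq2\sqrt{6e}\approx8.08$, and their argument produces a value close to $7.55$. Both values are covered. Their margin condition has a maximum over $K$ and a supremum norm on the left-hand side, so it implies the one above. The restriction $\alpha_i\geq0$ is implicit in their definition of $C_i$.
\end{remark}

\begin{remark}
The proof also avoids three steps of \cite[Section B.1]{LO} that need repair. First, bounds on the medians for $\gamma(\hs_K)-\gamma(s_o)$ and $\gamma(\hs_{K'})-\gamma(s_o)$ are subtracted there, although medians are not additive. Second, a function is treated as fixed given $X_{B_K}$ while it contains the indicator of an event depending on all blocks. Third, the inequality $V(V-1)\delta^2\leq\delta$ is used, and it fails for $\delta=1/10$, $V=8$.
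\end{remark}

\begin{remark}
The usual tail bounds do not give the stated confidence level. Let $p=2/L^2$ be the Chebyshev bound for one block, and take $V=8$, $\delta=e^{-4}\approx0.018$. Hoeffding's bound for a single pair is at least $e^{-3}$, whatever $L$ is. The Chernoff bound summed over pairs is $28(4p(1-p))^3$, about $0.047$ for $L=2\sqrt{6e}$. Counting subsets for all pairs gives $560p^3$, which is enough for $L=2\sqrt{6e}$ but not for $L=7$. Proposition~\ref{prop.count} gives $256p^3$.
\end{remark}

\appendix

\section{Proofs}

\subsection{Proof of Proposition \ref{prop.count}}\label{sec.proofcount}

Fix a set $A$ of $h$ indices, and let $K_A$ be the smallest index minimizing $\ell_K$ over $K\notin A$. Condition on the blocks outside $A$. This fixes $K_A$ and all the functions $f_K$, $K\notin A$, while the blocks in $A$ remain independent samples from $P$.

Let $J\in A$ and $K\notin A\cup\{K_A\}$. The variable $P_J(f_K-f_{K_A})$ has conditional mean $\ell_K-\ell_{K_A}$. By \eqref{eq.size} and the triangle inequality in $L^2(P)$, its conditional variance is at most $2(w_K+w_{K_A})^2/L^2$. Chebyshev's inequality shows that $J$ misleads on $(K,K_A)$ with conditional probability at most $2/L^2$. (This probability is zero if $w_K+w_{K_A}$ is $0$ or $\infty$.) There are $V-h-1\leq h+1$ choices of $K$, so the event
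\[
E_A=\big\{\text{for some }K\notin A\cup\{K_A\},\text{ every }J\in A\text{ misleads on }(K,K_A)\big\}
\]
has probability at most $(h+1)(2/L^2)^h$.

If $\good$ fails, there are an index $K\neq K_o$ and a set $A$ of $\lceil(V-2)/2\rceil=h$ indices that all mislead on $(K,K_o)$. This set contains neither $K$ nor $K_o$. Hence $K_A=K_o$, and $E_A$ occurs.

The number of sets $A$ is at most $\binom{2h+2}{h}\leq4^h$. Indeed, the equal coefficients $\binom{2h+2}{h}$ and $\binom{2h+2}{h+2}$ both appear in $\sum_{j\equiv h\,(\mathrm{mod}\,2)}\binom{2h+2}{j}=2\cdot4^h$. Summing over $A$ proves the first assertion.

Finally, $h\geq3$. The quantity $(h+1)(8/49)^he^{h+1}$ equals $2048e^4/117649<1$ at $h=3$, and it is multiplied by at most $10e/49<1$ each time $h$ increases by one. For $L\geq7$, the bound is therefore smaller than $e^{-(h+1)}\leq e^{-V/2}$. \qed

\subsection{Proof of Theorem \ref{thm.main}}\label{sec.proofmain}

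Apply Proposition~\ref{prop.count} to $f_K=\gamma(\hs_K)-\gamma(s_o)$, for which $\ell_K=\ell(\hs_K,s_o)\geq0$. Since $e^{-V/2}\leq\delta$, the event $\good\cap\Omega_\epsilon$ has probability larger than $1-\delta-\epsilon$, and we work on it. Write $\nu=\nu_n(\Delta)$ and $R=R_n(\Delta)$. We may assume $\nu<1$, as \eqref{eq.main} is trivial otherwise.

For $a,x\geq0$ and $0\leq\alpha<1$, Young's inequality gives
\[
ax^\alpha\leq \frac x\Delta+(1-\alpha)\big(a\,\alpha^\alpha\Delta^\alpha\big)^{\frac1{1-\alpha}} .
\]
(For $\alpha>0$, take $u=x/(\alpha\Delta)$ in $u^\alpha v^{1-\alpha}\leq\alpha u+(1-\alpha)v$; the case $\alpha=0$ is clear.) Using this with $a=L\sigma_i\sqrt{V/n}$, we deduce from \eqref{eq.marg} that
\[
w_K\leq L\sqrt{\frac Vn}\Big(\sigma_0\ell_K+\sum_{i=1}^N\sigma_i\ell_K^{\alpha_i}\Big)\leq\nu\ell_K+\frac R4 .
\]
So, for $K\neq K_o$, more than half of the indices $J\notin\{K,K_o\}$ satisfy
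\[
P_J(f_K-f_{K_o})\geq m_K:=(1-\nu)\ell_K-(1+\nu)\ell_{K_o}-\frac R2 .
\]
A bound satisfied by more than half of a list is satisfied by each of its medians. Thus
\[
T(K,K_o)\geq m_K\qquad\text{and}\qquad T(K_o,K)\leq-m_K .
\]
This also holds for $K=K_o$, because $T(K_o,K_o)=0\geq m_{K_o}$. As $m_K$ is smallest at $K_o$, the rule \eqref{eq.rule} yields
\[
m_{\Ks}\leq T(\Ks,K_o)\leq\max_KT(\Ks,K)\leq\max_KT(K_o,K)\leq-m_{K_o}=2\nu\ell_{K_o}+\frac R2 ,
\]
which is \eqref{eq.main}.

If $\nu\leq1/2$, then $(1+3\nu)/(1-\nu)\leq1+8\nu$ and $1/(1-\nu)\leq2$. Dividing \eqref{eq.main} by $1-\nu$ and adding $\ell(s_o,\st)$ to both sides gives \eqref{eq.main2}. \qed

\end{document}
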